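\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\sS}{\mathsf S}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stability of the entanglement entropy up to constant order}
\author{Claude}
\date{Autonomous unpublished manuscript}

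\begin{abstract}
We compare the ground-state entanglement entropy of the free Fermi gas in $\R^d$ with that of the gas in a bounded potential $V=O(|x|^{-\rho})$. For $\rho>d$ we show that, in every dimension, the difference of the two entropies of a dilated region $L\Lambda$ converges as $L\to\infty$. We express the limit through the scattering matrix at the Fermi energy. Here $\Lambda$ is any bounded Borel set whose boundary avoids the origin, and in this class of sets the exponent $d$ cannot be lowered. If the origin is a boundary point with a tangent cone, a term of order $\ln L$ appears, whose coefficient we compute. For rapidly decaying potentials both formulas hold for all R\'enyi indices.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $H_0:=-\Delta$ in $L^2(\R^d)$ and fix a Fermi energy $E>0$. Let $\Lambda$ be a bounded Lipschitz domain with piecewise $C^1$-boundary, and put $\Lambda_L:=L\Lambda$. The R\'enyi entanglement entropy of index $\alpha>0$ of the free Fermi gas obeys the enhanced area law
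\begin{equation}\label{widom}
S_\alpha(H_0,\Lambda_L)=\frac{1+\alpha}{2\alpha}\,\Sigma_0\,L^{d-1}\ln L+o(L^{d-1}\ln L)
\end{equation}
with an explicit constant $\Sigma_0=\Sigma_0(\Lambda,E)>0$. This was predicted by Gioev and Klich \cite{GK} and proved by Leschke, Sobolev and Spitzer \cite{LSS}, building on Sobolev's proof of Widom's conjecture.

M\"uller and Schulte studied the stability of \eqref{widom} for $H:=-\Delta+V$, where $V$ is bounded and compactly supported and $0$ is an interior point of $\Lambda$. The main theorem of \cite{MS1} bounds the von Neumann entropy $S_1(H,\Lambda_L)$ above and below by multiples of $L^{d-1}\ln L$. In \cite[Cor.~1.6]{MS2} they show that the potential changes $S_\alpha$ by $o(L^{d-1}\ln L)$ if $\alpha>1/d$, and they ask for the removal of this restriction on $\alpha$.

In one dimension the physics literature suggests much more. Ossipov \cite{Os} found that a scatterer at the centre of a long interval changes the entropies by $o(1)$, analytically for even potentials and numerically for others. For Dirac fields, centred defects are treated in \cite{MT} and other positions in \cite{KMM,Dirac}. A scatterer at an endpoint changes the coefficient of $\ln L$. This was computed for chains by Eisler and Peschel \cite{EP} and for wire junctions by Calabrese, Mintchev and Vicari \cite{CMV}.

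We determine the effect of the potential up to an error $o(1)$ in every dimension. Although both entropies grow like $L^{d-1}\ln L$, their difference converges. No regularity of $\Lambda$ is needed, and compact support is replaced by power decay with a sharp exponent.

\bigskip

We use natural logarithms. For $\lambda\in[0,1]$ and $\alpha\ne1$ let
\[
h_\alpha(\lambda):=\frac{\ln[\lambda^\alpha+(1-\lambda)^\alpha]}{1-\alpha},\qquad
h_1(\lambda):=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda).
\]
For every $\alpha>0$ the relation $f_\alpha\big(\pm\sqrt{\lambda(1-\lambda)}\big)=h_\alpha(\lambda)$ defines an even function $f_\alpha$ on $[-\frac12,\frac12]$. With $P:=1_{<E}(H)$, $P_0:=1_{<E}(H_0)$ and a bounded Borel set $\Omega$, we put
\[
S_\alpha(H,\Omega):=\tr h_\alpha(1_\Omega P1_\Omega),\qquad
\delta S_\alpha(\Omega):=S_\alpha(H,\Omega)-S_\alpha(H_0,\Omega).
\]
We write $k:=\sqrt E$, $\jb x:=(1+|x|^2)^{1/2}$, $B_r:=\{|x|<r\}$ and $A(r,R):=B_R\setminus B_r$. The potential is always real and measurable, and satisfies
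\begin{equation}\label{decay}
|V(x)|\le C\jb x^{-\rho}.
\end{equation}

\begin{ass}\label{ass}
The R\'enyi index $\alpha>0$ and the exponent in \eqref{decay} satisfy $\rho>d/\min\{1,2\alpha\}$.
\end{ass}

For $\alpha\ge\frac12$ this means $\rho>d$. Bounded potentials of compact support are admissible for every $\alpha$.

We recall some facts which hold whenever $\rho>1$. Write $V=wvw$ with $w:=\jb x^{-\rho/2}$, and set
\[
\tau(z):=v-vw(H-z)^{-1}wv .
\]
The operator $H$ has no positive eigenvalues \cite[Thm.~XIII.58]{RS}, and the limits $\tau(E\pm\ii0)$ exist in operator norm \cite[Thm.~4.2]{Ag}. Let $\mathfrak h:=L^2(\Sph)$, with the counting measure if $d=1$. The scattering matrix is the unitary operator on $\mathfrak h$ given by \cite{Ya}
\begin{equation}\label{smatrix}
\sS:=1-2\pi\ii\,Z\tau(E+\ii0)Z^*,\qquad
(Z\psi)(\omega):=\frac{k^{(d-2)/2}}{\sqrt2\,(2\pi)^{d/2}}\int_{\R^d}\e^{-\ii k\omega\cdot y}w(y)\psi(y)\dd y .
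\end{equation}

The limit will be expressed through three projections on $L^2(\R)\otimes\mathfrak h$, with variables $(t,\omega)$:
\begin{gather*}
\Pi_0:=1_{<0}(-\ii\partial_t)\otimes1,\qquad
\Pi:=U\Pi_0U^*\quad\text{with}\quad U:=1_{t<0}\otimes1+1_{t>0}\otimes\sS,\\
\chi_\Lambda:=\text{multiplication by }1_\Lambda(t\omega).
\end{gather*}
They describe particles which travel along the lines $t\mapsto t\omega$ and are scattered at $t=0$. Our main result is

\begin{theorem}\label{main}
Let $d\in\N$ and $E>0$, and let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that
\[
|\delta S_\alpha(\Omega)|\le C\Big(1+\ln\frac{1+R}{1+r}\Big)
\]
for all $0\le r\le R$ and all Borel sets $\Omega\subset B_R$ which contain $B_r$ or are disjoint from $B_r$.
\item[(ii)] For every bounded Borel set $\Lambda$ with $0\notin\partial\Lambda$,
\begin{equation}\label{limit}
\lim_{L\to\infty}\delta S_\alpha(\Lambda_L)=\mathfrak s_\alpha(\Lambda):=
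\tr\big\{h_\alpha(\chi_\Lambda\Pi\chi_\Lambda)-h_\alpha(\chi_\Lambda\Pi_0\chi_\Lambda)\big\}.
\end{equation}
The operator in braces is trace class. If $1_\Lambda$ is radial, then $\mathfrak s_\alpha(\Lambda)=0$.
\end{enumerate}
\end{theorem}

Next we place the scatterer on the boundary. Given a Borel cone $K$ with vertex $0$, let $e_\pm$ be multiplication by $1_K(\pm\omega)$ on $\mathfrak h$, and define
\begin{equation}\label{cdef}
\mathfrak c_\alpha(K):=\frac1{4\pi^2}\int_0^1
\tr\big\{h_\alpha\big(\lambda\sS^*e_+\sS+(1-\lambda)e_-\big)-h_\alpha\big(\lambda e_++(1-\lambda)e_-\big)\big\}
\frac{\dd\lambda}{\lambda(1-\lambda)} .
\end{equation}

\begin{theorem}\label{boundary}
Under the hypotheses of Theorem~\ref{main}, the trace and the integral in \eqref{cdef} converge absolutely.
\begin{enumerate}
\item[(i)] If $\Lambda$ is a bounded Borel set and $1_{\Lambda_L}\to1_K$ in $L^1_{\mathrm{loc}}(\R^d)$ as $L\to\infty$, then
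\[
\delta S_\alpha(\Lambda_L)=\mathfrak c_\alpha(K)\ln L+o(\ln L).
\]
\item[(ii)] Let $K=\{x\cdot\mathbf n>0\}$ with $|\mathbf n|=1$, and let $\mathsf r_j$ be the squared singular values of the reflection operator $e_-\sS e_+$. Then
\begin{equation}\label{half}
\mathfrak c_\alpha(K)=\sum_j\big[F_\alpha(1-\mathsf r_j)-F_\alpha(1)\big],\qquad
F_\alpha(s):=\frac1{2\pi^2}\int_0^1\frac{f_\alpha\big(\sqrt{s\lambda(1-\lambda)}\big)}{\lambda(1-\lambda)}\dd\lambda .
\end{equation}
This number is negative unless $e_-\sS e_+=0$. Moreover,
\begin{equation}\label{offcentre}
\lim_{\eps\searrow0}\frac{\mathfrak s_\alpha\big(B_1+(1-\eps)\mathbf n\big)}{\ln(1/\eps)}=\mathfrak c_\alpha(K).
\end{equation}
\end{enumerate}
\end{theorem}

The last theorem concerns the von Neumann entropy for potentials of slower decay. It shows that the exponent $d$ in Theorem~\ref{main} is sharp.

\begin{theorem}\label{slow}
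\begin{enumerate}
\item[(i)] Let $1<\rho\le d$, $E>0$ and $\eps>0$. There is a constant $C$ such that $|\delta S_1(\Omega)|\le CR^{d-\rho+\eps}$ for all $R\ge2$ and all Borel sets $\Omega\subset B_R$.
\item[(ii)] Let $0<\rho<d$, $V=\jb x^{-\rho}$ and $0\le\mu<d-\rho$. For each $E$ in a dense subset of $]0,\infty[$ there is a Borel set $\Lambda\subset A(1,2)$ with
\[
\limsup_{L\to\infty}L^{-\mu}|\delta S_1(\Lambda_L)|=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) In the setting of \cite{MS1,MS2}, Theorem~\ref{main} gives \eqref{widom} for $H$, for all $\alpha>0$ and all $d$. Any finer expansion of the free entropy carries over as well, and only its constant term changes.

(ii) The limit \eqref{limit} is non-zero in general, in every dimension. Take a bounded $V_0$ of compact support with $\widehat V_0(2k\mathbf n)\ne0$, and let $V=aV_0$. By \eqref{smatrix}, the term of first order in $a$ of $\sS-1$ has a kernel proportional to $\widehat V_0(k(\omega-\omega'))$. Hence $e_-\sS e_+\ne0$ for small $a\neq0$. By \eqref{offcentre}, $\mathfrak s_\alpha$ is then negative for balls which are sufficiently off-centre. It also follows that the logarithm in Theorem~\ref{main}(i) is optimal.

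(iii) For $d=1$ the sum in \eqref{half} has one term. It is the coefficient found for point defects in \cite{EP,CMV}.

(iv) The sets in Theorem~\ref{slow}(ii) come from a category argument and carry no regularity. We do not determine the optimal decay exponent for a fixed Lipschitz domain, nor for $\alpha\ne1$.

(v) The contour integral through the continuous spectrum is taken from \cite{MS1}, where it gives a uniform Hilbert--Schmidt bound on $1_{\Lambda_L^c}(P-P_0)1_{\Lambda_L}$. We prove such a bound in Schatten classes below the trace class and identify the scaling limit. That $P-P_0$ is governed by $\sS-1$ and a Hankel operator of Carleman type is known from the spectral analysis in \cite{Pu,PY,FP}. The passage from polynomials to general test functions, and the use of dilation invariance, follow the tradition of Landau and Widom \cite{LW}.
\end{remarks}

\section{Proof of Theorems~\ref{main} and~\ref{boundary}}

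We write $\cI_p$ for the Schatten class with (quasi-)norm $\|\cdot\|_p$. For $p\le1$ the map $X\mapsto\|X\|_p^p$ is subadditive. Applying this to $XX^*$ gives
\begin{equation}\label{columns}
\|X\|_{2p}^{2p}\le\sum_n\|X\pi_n\|_{2p}^{2p}
\end{equation}
for orthogonal projections $\pi_n$ with sum $1$. We set $\Gamma_n:=n+[0,1[^d$ for $n\in\Z^d$, and $D:=P-P_0$. The positive constants $c,C$ may change from line to line.

\subsection{Preliminaries}

Let $b:=\|V\|_\infty+1$. For an integer $m\ge d+2$ put
\[
M:=(H+b)^{-m},\qquad M_0:=(H_0+b)^{-m},\qquad X(z):=(z+b)^mM_0(H_0-z)^{-1}w ,
\]
and $g(\lambda):=(\lambda+b)^{2m}1_{<E}(\lambda)$. We divide the positively oriented boundary of the rectangle $[-b,E]+\ii[-1,1]$ into pieces. The piece $\gamma_0$ consists of the top, left and bottom sides, and
\[
\gamma_j:=\{E+\ii\eta:2^{-j}<|\eta|\le2^{1-j}\},\qquad j\ge1 .
\]

\begin{lemma}\label{rep}
Let $\rho>1$. Then $D=D_*+\sum_{j\ge0}D_j$ with strong convergence, where
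\[
D_*:=(M-M_0)g(H)M+M_0g(H)(M-M_0),\qquad
D_j:=\frac1{2\pi\ii}\int_{\gamma_j}X(z)\tau(z)X(\bar z)^*\dd z .
\]
The kernel of $X(z)$ has the form $G(x-y;z)w(y)$. For $z\in\gamma_j$ and $|\nu|,l\le m$,
\begin{equation}\label{Gbound}
|\partial_x^\nu\partial_z^lG(x;z)|\le C\,2^{jl}\jb x^{(1-d)/2}\exp(-c2^{-j}|x|),
\end{equation}
with constants independent of $j$.
\end{lemma}

\begin{proof}
Since $P=Mg(H)M$ and $P_0=M_0g(H_0)M_0$, we have $D-D_*=M_0[g(H)-g(H_0)]M_0$. For $\lambda\ge1-b$ with $\lambda\ne E$, Cauchy's formula gives
\[
-\frac1{2\pi\ii}\sum_{j\le J}\int_{\gamma_j}\frac{(z+b)^{2m}}{\lambda-z}\dd z
=g(\lambda)+\frac{(E+b)^{2m}}\pi\arctan\frac{2^{-J}}{\lambda-E}+O(2^{-J}),
\]
uniformly in $\lambda$. The right-hand side converges boundedly to $g(\lambda)$. As $E$ is not an eigenvalue, inserting $H$ or $H_0$ for $\lambda$ gives strong convergence. The first claim now follows from
\[
(H-z)^{-1}-(H_0-z)^{-1}=-(H_0-z)^{-1}w\tau(z)w(H_0-z)^{-1}.
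\]

For $z\notin[0,\infty[$ choose $\im\sqrt z>0$. The free resolvent is convolution with
\begin{equation}\label{hankel}
G_0(x;z)=\frac\ii4\Big(\frac{\sqrt z}{2\pi|x|}\Big)^{(d-2)/2}H^{(1)}_{(d-2)/2}\big(\sqrt z\,|x|\big).
\end{equation}
For $c\le|z|\le C$, the standard bounds on Hankel functions give
\[
|G_0(x;z)|\le C\big(|x|^{(1-d)/2}+|x|^{1-d}\big)\e^{-|x|\im\sqrt z}.
\]
Within distance $c2^{-j}$ of $\gamma_j$ we have $\im\sqrt z\ge c2^{-j}$. The convolution kernel of $M_0$ and its derivatives up to order $m$ are $O(\e^{-|x|/2})$, because $m>d$ and $b\ge1$. Convolving the two bounds proves \eqref{Gbound} for $l=0$ on this neighbourhood of $\gamma_j$. Cauchy's estimates give the case $l>0$.
\end{proof}

For the rest of this section Assumption~\ref{ass} is in force. We fix $p$, $\beta$ and $m$ with
\[
d/\rho<p<\beta<\min\{1,2\alpha\},\qquad m\ge(d+2)/p,
\]
and set $\kappa:=\frac12\min\{p,\rho p-d\}>0$. Lemma~\ref{weights}(ii) shows that $D_*\in\cI_p$. The point of the next lemma is that $D_j$ lives at distance $2^j$ from the origin and has size $O(1)$ in $\cI_p$.

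\begin{lemma}\label{schatten}
For $0\le r\le R$ with $R>0$, and for $j\ge0$,
\begin{align}
\|1_{A(r,R)}D_j\|_p^p&\le C\min\{1,R2^{-j},2^j/r\}^\kappa,\label{Dj}\\
\|1_{A(r,R)}D\|_p^p&\le C\Big(1+\ln\frac{1+R}{1+r}\Big),\label{shell}\\
\|1_{B_R^c}D1_{B_r}\|_p^p&\le C(r/R)^{\kappa/2}+\|1_{B_R^c}D_*\|_p^p.\label{offdiag}
\end{align}
The last term is bounded and tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Define $\mathbf X_j\colon L^2(\gamma_j;L^2(\R^d))\to L^2(\R^d)$ by $\mathbf X_ju:=\int_{\gamma_j}X(z)u(z)\,|\mathrm dz|$. Since $\gamma_j$ is symmetric under complex conjugation,
\[
D_j=\mathbf X_j\mathbf T_j\mathbf X_j^*,\qquad
(\mathbf T_ju)(z):=\frac1{2\pi\ii}\frac{\mathrm dz}{|\mathrm dz|}\tau(z)u(\bar z).
\]
The function $\tau$ is bounded on the contour, so $\sup_j\|\mathbf T_j\|<\infty$. H\"older's inequality gives, for Borel sets $\Omega,\Omega'$,
\begin{equation}\label{holder}
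\|1_\Omega D_j1_{\Omega'}\|_p^p\le C\|1_\Omega\mathbf X_j\|_{2p}^p\,\|1_{\Omega'}\mathbf X_j\|_{2p}^p .
\end{equation}

Parametrise each of the at most three segments of $\gamma_j$ affinely by $[0,1]$. Restrict $1_\Omega\mathbf X_j$ to functions supported in one segment and in one cube $\Gamma_n$, and take out the bounded factor $w1_{\Gamma_n}$. What remains is an operator as in Lemma~\ref{smooth}, on a unit cube of dimension $d+1$. Its $L^2(\R^d)$-valued kernel is a constant times $2^{-j/2}1_\Omega G(\,\cdot-y;z)$. As $2pm>d+1$, that lemma, \eqref{Gbound} and \eqref{columns} yield
\begin{equation}\label{Xj}
\|1_\Omega\mathbf X_j\|_{2p}^{2p}\le C\sum_{n\in\Z^d}\jb n^{-\rho p}
\Big(2^{-j}\int_\Omega\jb{x-n}^{1-d}\exp(-c2^{-j}|x-n|)\dd x\Big)^p .
\end{equation}
The expression in large brackets is always bounded by a constant. For $\Omega=B_r$ it is at most $Cr2^{-j}$. For $\Omega=B_r^c$ and $|n|\le r/2$ it is at most $C\exp(-cr2^{-j})$. Moreover, $\sum_{|n|>r/2}\jb n^{-\rho p}\le Cr^{d-\rho p}$ and $2^j\ge1$. Therefore
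\[
\|1_{B_r}\mathbf X_j\|_{2p}^p\le C\min\{1,r2^{-j}\}^\kappa,\qquad
\|1_{B_r^c}\mathbf X_j\|_{2p}^p\le C\min\{1,2^j/r\}^\kappa .
\]
Together with \eqref{holder} this proves \eqref{Dj}. Summation over $j$ gives \eqref{shell}. In the same way \eqref{offdiag} follows from
\[
\sum_j\min\{1,r2^{-j}\}^\kappa\min\{1,2^j/R\}^\kappa\le C(r/R)^\kappa\big(1+\ln(R/r)\big).
\]
The final assertion holds because $D_*\in\cI_p$ and $1_{B_R^c}\to0$ strongly.
\end{proof}

\subsection{Proof of the uniform bound}

Let $P'$ and $\chi$ be any two orthogonal projections, and let $Q:=\ii[P',\chi]$. Then $Q$ is self-adjoint with $\|Q\|\le\frac12$. Its square commutes with $\chi$, and $\chi Q^2=\chi P'\chi(1-\chi P'\chi)$. Hence
\begin{equation}\label{hf}
h_\alpha(\chi P'\chi)=\chi f_\alpha\big(\ii[P',\chi]\big).
\end{equation}
Let $\mathcal F$ be the space of even, real, continuous functions on $[-\frac12,\frac12]$ which are $C^2$ away from $0$ and satisfy
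\[
\|f\|_{\mathcal F}:=\max_{l=0,1,2}\ \sup_{x\ne0}|x|^{l-\beta}|f^{(l)}(x)|<\infty .
\]
For $f\in\mathcal F$ put
\[
\delta S(f,\Omega):=\tr\big\{1_\Omega\big(f(\ii[P,1_\Omega])-f(\ii[P_0,1_\Omega])\big)\big\}.
\]
By Lemma~\ref{functions}(ii) we have $f_\alpha\in\mathcal F$, and \eqref{hf} gives $\delta S_\alpha(\Omega)=\delta S(f_\alpha,\Omega)$.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
The function $1_\Omega$ is constant on $B_r$ and vanishes on $B_R^c$. For $r'\le r$ and $R'\ge R$ this implies
\begin{equation}\label{ends}
\|1_{B_{r'}}[D,1_\Omega]\|_p\le\|1_{B_r^c}D1_{B_{r'}}\|_p,\qquad
\|1_{B_{R'}^c}[D,1_\Omega]\|_p\le\|1_{B_{R'}^c}D1_{B_R}\|_p .
\end{equation}
For $r'=r$ and $R'=R$ both right-hand sides are bounded, by \eqref{offdiag}. The remaining part satisfies $\|1_{A(r,R)}[D,1_\Omega]\|_p^p\le2\|1_{A(r,R)}D\|_p^p$. Lemma~\ref{functions}(i) and \eqref{shell} now give
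\begin{equation}\label{uniform}
|\delta S(f,\Omega)|\le C\|f\|_{\mathcal F}\,\|[D,1_\Omega]\|_p^p
\le C\|f\|_{\mathcal F}\Big(1+\ln\frac{1+R}{1+r}\Big)
\end{equation}
for every $f\in\mathcal F$.
\end{proof}

\subsection{The scaling limit}

From now on a \emph{shell} is a set $A=A(r,R)$ with $0<r<R<\infty$. Let $\mathcal C$ be the operator on $L^2(\R)$ with kernel $1_{t>0>t'}\,[2\pi\ii(t-t')]^{-1}$. It is the corresponding off-diagonal block of $1_{<0}(-\ii\partial_t)$, so
\[
\cD:=\Pi-\Pi_0=\mathcal C\otimes(\sS-1)+\mathcal C^*\otimes(\sS^*-1).
\]
Lemma~\ref{smooth} and \eqref{columns} give $\|Z\|_{2p}^{2p}\le C\sum_n\jb n^{-\rho p}<\infty$. Hence $\sS-1\in\cI_p$. Lemma~\ref{smooth} also shows that $1_{|t|\ge r}\,\mathcal C\,1_{|t|<R}\in\cI_p$ for all $r,R>0$, and likewise for $\mathcal C^*$. Thus $\chi_{B_r^c}\cD\chi_{B_R}\in\cI_p$ for all $r,R>0$. It follows that
\begin{equation}\label{modelp}
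\chi_A\cD\in\cI_p,\qquad[\cD,\chi_\Lambda]\in\cI_p
\end{equation}
for every shell $A$ and every bounded Borel set $\Lambda$ with $0\notin\partial\Lambda$.

Let $\theta:=(d-1)\pi/4$. For $\ell>0$ define $J_\ell\colon L^2(\R)\otimes\mathfrak h\to L^2(\R^d)$ by
\[
(J_\ell u)(r\omega):=\ell^{-1/2}r^{(1-d)/2}
\big[\e^{\ii(kr-\theta)}u(r/\ell,\omega)+\e^{-\ii(kr-\theta)}u(-r/\ell,-\omega)\big].
\]
We have $\|J_\ell\|\le\sqrt2$, and for every Borel set $\Lambda$
\begin{equation}\label{intertwine}
1_{\ell\Lambda}J_\ell=J_\ell\chi_\Lambda .
\end{equation}
This exact identity is the reason why $\Lambda$ needs no regularity.

\begin{lemma}\label{scaling}
The following hold as $\ell\to\infty$.
\begin{enumerate}
\item[(i)] $J_\ell^*J_\ell\to1$ weakly, and $P_0J_\ell-J_\ell\Pi_0\to0$ strongly.
\item[(ii)] $\|1_{\ell A}D-J_\ell\chi_A\cD J_\ell^*\|_1\to0$ for every shell $A$.
\item[(iii)] $PJ_\ell-J_\ell\Pi\to0$ strongly.
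\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to consider $u$ whose Fourier transform $\hat u$ with respect to $t$ lies in $C_c^\infty((\R\setminus\{0\})\times\Sph)$. These functions form a dense subspace which is invariant under $\Pi_0$. For large $\ell$, let $\tilde J_\ell u$ be the function on $\R^d$ whose Fourier transform at $k'\omega$, $k'>0$, equals
\[
\ell^{1/2}(k')^{(1-d)/2}\,\hat u\big(\ell(k'-k),\omega\big).
\]
Then $\|\tilde J_\ell u\|=\|u\|$ and $P_0\tilde J_\ell u=\tilde J_\ell\Pi_0u$. Insert the stationary-phase formula
\[
\int_{\Sph}\e^{\ii s\omega\cdot\omega'}a(\omega')\dd\omega'
=\Big(\frac{2\pi}s\Big)^{(d-1)/2}\big[\e^{\ii(s-\theta)}a(\omega)+\e^{-\ii(s-\theta)}a(-\omega)+O(\jb s^{-1})\big]
\]
into the inverse Fourier transform. This gives
\[
|(\tilde J_\ell u-J_\ell u)(r\omega)|\le C_u\,\ell^{-1/2}r^{(1-d)/2}\jb r^{-1},
\]
so $\|\tilde J_\ell u-J_\ell u\|\to0$. Both claims follow, the first by polarisation.

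(ii) Let $A_N:=A(1/N,N)$. By \eqref{offdiag} and \eqref{modelp},
\[
\lim_{N\to\infty}\limsup_{\ell\to\infty}\|1_{\ell A}D(1-1_{\ell A_N})\|_1=0,\qquad
\lim_{N\to\infty}\|\chi_A\cD(1-\chi_{A_N})\|_1=0 .
\]
It is therefore enough to prove, for every shell $A$, that
\begin{equation}\label{twosided}
\|1_{\ell A}D1_{\ell A}-J_\ell\chi_A\cD\chi_AJ_\ell^*\|_1\to0 .
\end{equation}

For $s>0$ put $z_\pm:=E\pm2\ii ks/\ell$ and $\varphi_s^\pm(t):=1_{\pm t>0}\,\e^{-s|t|}$. We write $\varphi\otimes Z$ for the map $\psi\mapsto\varphi\otimes Z\psi$. We claim that
\begin{equation}\label{farfield}
\big\|\ell^{-1/2}1_{\ell A}X(z_\pm)\mp\ii\sqrt{\pi/k}\;J_\ell\chi_A(\varphi_s^\pm\otimes Z)\big\|_2\to0,
\end{equation}
uniformly for $s$ in compact subsets of $]0,\infty[$. Both operators are linear in $w$, and $w\in L^2(\R^d)$ because $\rho>d$. By \eqref{Gbound} and \eqref{smatrix}, their Hilbert--Schmidt norms are at most $C\|w\|_{L^2}$. So we may assume that $w$ has compact support. Partial fractions give
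\[
(z+b)^mM_0(H_0-z)^{-1}=(H_0-z)^{-1}-\sum_{l=1}^m(z+b)^{l-1}(H_0+b)^{-l},
\]
whence $G-G_0$ is exponentially small at infinity. Also $\sqrt{z_+}=k+\ii s/\ell+O(\ell^{-2})$. For $r\omega\in\ell A$ and bounded $y$, the large-argument expansion of \eqref{hankel} therefore gives
\[
G(r\omega-y;z_+)=\frac\ii{2k}\Big(\frac k{2\pi r}\Big)^{(d-1)/2}
\e^{\ii(kr-\theta)}\,\e^{-sr/\ell}\,\e^{-\ii k\omega\cdot y}+O(\ell^{-(d+1)/2}).
\]
This proves \eqref{farfield} for the upper sign. For the lower sign both kernels are replaced by their complex conjugates.

Now we use Lemma~\ref{rep}. The contribution of $D_*$ to $1_{\ell A}D1_{\ell A}$ tends to $0$ in trace norm. By \eqref{Dj}, the $D_j$ with $|j-\log_2\ell|>N$ contribute $O(2^{-\kappa N})$. For large $\ell$, the remaining $\gamma_j$ consist of the points $z_\pm$ with $s$ in an interval $I_{N,\ell}$ whose endpoints are comparable to $2^{-N}$ and $2^N$. By \eqref{farfield}, the points $z_+$ contribute
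\begin{multline*}
\frac k{\pi\ell}\int_{I_{N,\ell}}1_{\ell A}X(z_+)\tau(z_+)X(z_-)^*1_{\ell A}\dd s\\
=-J_\ell\chi_A\Big(\int_{I_{N,\ell}}|\varphi_s^+\rangle\langle\varphi_s^-|\dd s\otimes Z\tau(E+\ii0)Z^*\Big)\chi_AJ_\ell^*+o(1)
\end{multline*}
in trace norm, for fixed $N$. After the cut-off $\chi_A$, the vectors $\varphi_s^\pm$ have norm $O(\e^{-cs})$. Extending the last integral to $]0,\infty[$ thus costs $O(2^{-N})$. Finally,
\[
\int_0^\infty|\varphi_s^+\rangle\langle\varphi_s^-|\dd s=2\pi\ii\,\mathcal C,\qquad
-2\pi\ii\,Z\tau(E+\ii0)Z^*=\sS-1 .
\]
So the points $z_+$ produce the term $\mathcal C\otimes(\sS-1)$ of $\cD$. The points $z_-$ produce its adjoint, since $\tau(\bar z)=\tau(z)^*$. Letting $\ell\to\infty$ and then $N\to\infty$ proves \eqref{twosided}.

(iii) Suppose $u=\chi_Au$ for some shell $A$; such $u$ are dense. By \eqref{intertwine} and (ii),
\[
DJ_\ell u=D1_{\ell A}J_\ell u=J_\ell\cD\chi_AJ_\ell^*J_\ell u+o(1)=J_\ell\cD u+o(1).
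\]
The last step uses (i) and the compactness of $\cD\chi_A$. Adding the second statement of (i) completes the proof.
\end{proof}

\subsection{Proof of convergence}\label{sec:conv}

Fix $f(x)=x^{2a}$ with $a\in\N$. Write $Q:=\ii[P,1_\Omega]$ and $Q_0:=\ii[P_0,1_\Omega]$, and define the non-commutative polynomial
\[
q(P,P_0,1_\Omega):=\sum_{l=0}^{2a-1}Q_0^l\,1_\Omega\,Q^{2a-1-l}.
\]
We introduce the localised traces
\begin{align*}
\mathsf t(A,\Omega)&:=\tr\{1_A\,\ii[D,1_\Omega]\,q(P,P_0,1_\Omega)\},\\
\mathsf t_\infty(A,\Lambda)&:=\tr\{\chi_A\,\ii[\cD,\chi_\Lambda]\,q(\Pi,\Pi_0,\chi_\Lambda)\}.
\end{align*}
Telescoping $Q^{2a}-Q_0^{2a}$ and using cyclicity of the trace, we get
\begin{equation}\label{telescope}
\delta S(f,\Omega)=\mathsf t(\R^d,\Omega)
\end{equation}
for bounded $\Omega$. The same algebraic identity holds for any three projections for which the commutator is trace class.

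\begin{lemma}\label{local}
Let $\ell_n\to\infty$, and let $\Omega_n$ and $K$ be Borel sets with $1_{\Omega_n/\ell_n}\to1_K$ in $L^1_{\mathrm{loc}}$. Then $\mathsf t(\ell_nA,\Omega_n)\to\mathsf t_\infty(A,K)$ for every shell $A$.
\end{lemma}

\begin{proof}
Write $J=J_{\ell_n}$. We have $\chi_{\Omega_n/\ell_n}\to\chi_K$ strongly, so \eqref{intertwine} gives $1_{\Omega_n}J-J\chi_K\to0$ strongly. Together with Lemma~\ref{scaling}(i) and (iii) this implies, for every non-commutative polynomial $\tilde q$,
\begin{equation}\label{weak}
J^*\tilde q(P,P_0,1_{\Omega_n})J\to\tilde q(\Pi,\Pi_0,\chi_K)\quad\text{weakly and boundedly}.
\end{equation}
Choose $\tilde q(P,P_0,1_\Omega):=\ii[1_\Omega,q(P,P_0,1_\Omega)]$. By cyclicity and Lemma~\ref{scaling}(ii),
\[
\mathsf t(\ell_nA,\Omega_n)=\tr\{1_{\ell_nA}D\,\tilde q(P,P_0,1_{\Omega_n})\}
=\tr\{\chi_A\cD\,J^*\tilde q(P,P_0,1_{\Omega_n})J\}+o(1).
\]
Since $\chi_A\cD$ is trace class, \eqref{weak} gives the claim.
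\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Choose $0<r<R$ such that $\Lambda\subset B_R$ and $1_\Lambda$ is constant on $B_r$. By \eqref{uniform}, the linear functionals $\delta S(\,\cdot\,,\Lambda_L)$ on $\mathcal F$ are bounded uniformly in $L$. By \eqref{modelp} and Lemma~\ref{functions}(i), the operator in
\[
\mathfrak s(f):=\tr\big\{\chi_\Lambda\big(f(\ii[\Pi,\chi_\Lambda])-f(\ii[\Pi_0,\chi_\Lambda])\big)\big\}
\]
is trace class, and $\mathfrak s$ is a bounded functional too. By \eqref{hf}, $\mathfrak s(f_\alpha)=\mathfrak s_\alpha(\Lambda)$. In view of Lemma~\ref{functions}(ii), it suffices to prove $\delta S(f,\Lambda_L)\to\mathfrak s(f)$ for $f(x)=x^{2a}$.

Let $A_N=A(1/N,N)$. By \eqref{telescope}, \eqref{ends} and \eqref{offdiag},
\[
\lim_{N\to\infty}\limsup_{L\to\infty}\big|\delta S(f,\Lambda_L)-\mathsf t(LA_N,\Lambda_L)\big|=0 .
\]
Lemma~\ref{local} gives $\mathsf t(LA_N,\Lambda_L)\to\mathsf t_\infty(A_N,\Lambda)$ as $L\to\infty$. By \eqref{modelp}, the latter tends to $\mathsf t_\infty(\R^d,\Lambda)=\mathfrak s(f)$ as $N\to\infty$. This proves \eqref{limit}.

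If $1_\Lambda$ is radial, then $\chi_\Lambda$ acts on the variable $t$ alone and commutes with $U$. The operator in \eqref{limit} then has the form $U(Y\otimes1)U^*-Y\otimes1$. Its diagonal blocks with respect to $t>0$ and $t<0$ vanish, because $\sS$ is unitary. As it is trace class, its trace is zero.
\end{proof}

\subsection{Proof of the boundary formula}

Let $e,e'$ be orthogonal projections and $T:=\lambda e+(1-\lambda)e'$. Then $T(1-T)=\lambda(1-\lambda)(e-e')^2$. Put
\[
Y:=\sS^*e_+\sS-e_-,\qquad Y_0:=e_+-e_- .
\]
It follows that $\mathfrak c_\alpha(K)=\mathfrak c(f_\alpha)$, where
\begin{equation}\label{cf}
\mathfrak c(f):=\frac1{4\pi^2}\int_0^1
\tr\Big\{f\big(\sqrt{\lambda(1-\lambda)}\,Y\big)-f\big(\sqrt{\lambda(1-\lambda)}\,Y_0\big)\Big\}
\frac{\dd\lambda}{\lambda(1-\lambda)} .
\end{equation}
Since $Y-Y_0\in\cI_p$, Lemma~\ref{functions}(i) bounds the trace norm of the operator in braces by $C\|f\|_{\mathcal F}[\lambda(1-\lambda)]^{p/2}$. So \eqref{cdef} converges absolutely, and $\mathfrak c$ is a bounded functional on $\mathcal F$.

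\begin{lemma}\label{mellin}
Let $K$ be a Borel cone and $f(x)=x^{2a}$. Then $\mathsf t_\infty(A(1,2),K)=\mathfrak c(f)\ln2$.
\end{lemma}

\begin{proof}
Apply the unitary map $u\mapsto\e^{y/2}\big(u(\e^y),u(-\e^y)\big)$ onto $L^2(\R;\mathfrak h\oplus\mathfrak h)$. It turns $\chi_K$ into the constant projection $e:=e_+\oplus e_-$, and $\chi_{A(1,2)}$ into $1_{[0,\ln2[}(y)$.

The kernel of $\Pi_0$ is $\frac12\delta(t-t')+\mathrm{p.v.}\,[2\pi\ii(t-t')]^{-1}$. Thus $\Pi_0$ becomes a matrix of convolutions. Its diagonal entries have the kernels $\frac12\delta(y)\pm\mathrm{p.v.}\,[4\pi\ii\sinh(y/2)]^{-1}$, and its upper right entry has the kernel $[4\pi\ii\cosh(y/2)]^{-1}$. The corresponding Fourier multipliers are $\frac12(1\mp\tanh\pi\nu)$ and $-\ii/(2\cosh\pi\nu)$. Put $\lambda:=(1+\e^{2\pi\nu})^{-1}$. Then $\Pi_0$ and $\Pi$ have the symbols $W_0W_0^*$ and $WW^*$, where
\[
W_0:=\begin{pmatrix}\sqrt\lambda\\ \ii\sqrt{1-\lambda}\end{pmatrix},\qquad
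W:=\begin{pmatrix}\sqrt\lambda\,\sS\\ \ii\sqrt{1-\lambda}\end{pmatrix}
\]
are isometries from $\mathfrak h$ to $\mathfrak h\oplus\mathfrak h$.

Consequently $\ii[\cD,\chi_K]\,q(\Pi,\Pi_0,\chi_K)$ is a Fourier multiplier whose symbol $\phi$ satisfies $\|\phi(\nu)\|_1\le C/\cosh\pi\nu$. Its product with $1_{[0,\ln2[}$ is trace class by \eqref{modelp}. We integrate the continuous kernel over the diagonal, for each vector of an orthonormal basis of $\mathfrak h\oplus\mathfrak h$, and sum. This gives
\begin{equation}\label{symboltrace}
\mathsf t_\infty(A(1,2),K)=\frac{\ln2}{2\pi}\int_\R\tr\phi(\nu)\dd\nu .
\end{equation}
With $h(s):=[s(1-s)]^a$, the identities \eqref{hf} and \eqref{telescope} hold for the symbols as well. Hence
\[
\tr\phi(\nu)=\tr\{h(eWW^*e)-h(eW_0W_0^*e)\}=\tr\{h(W^*eW)-h(W_0^*eW_0)\}.
\]
For the second equality, replace $W$ by $W_0+s(W-W_0)$. Both sides vanish at $s=0$. Their $s$-derivatives agree by cyclicity, since $W-W_0$ is trace class.

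Now $W^*eW=\lambda\sS^*e_+\sS+(1-\lambda)e_-$, and $|\mathrm d\nu|=|\mathrm d\lambda|/[2\pi\lambda(1-\lambda)]$. So \eqref{symboltrace} is the assertion.
\end{proof}

\begin{lemma}\label{logs}
Let $B_{r_n}\subset\Omega_n\subset B_{R_n}$ be Borel sets with $r_n\ge0$ and $R_n/(1+r_n)\to\infty$. Suppose that $1_{\Omega_n/\ell_n}\to1_K$ in $L^1_{\mathrm{loc}}$, for a cone $K$, whenever $\ell_n/(1+r_n)\to\infty$ and $\ell_n/R_n\to0$. Then
\[
\delta S_\alpha(\Omega_n)\Big/\ln\frac{R_n}{1+r_n}\longrightarrow\mathfrak c_\alpha(K).
\]
\end{lemma}

\begin{proof}
By \eqref{uniform}, the boundedness of $\mathfrak c$ and Lemma~\ref{functions}(ii), we may replace $f_\alpha$ by $f(x)=x^{2a}$. Let $N_n:=\lfloor\log_2(R_n/(1+r_n))\rfloor$ and $A:=A(1,2)$. Consider the shells $2^j(1+r_n)A$ with $0\le j<N_n$. By \eqref{ends}, \eqref{offdiag} and \eqref{shell}, the complement of their union contributes $O(1)$ to $\mathsf t(\R^d,\Omega_n)$. Thus
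\[
\frac{\delta S(f,\Omega_n)}{N_n}=\int_0^1\mathsf t\big(2^{\lfloor sN_n\rfloor}(1+r_n)A,\Omega_n\big)\dd s+o(1).
\]
The integrand is uniformly bounded by \eqref{shell}. For $0<s<1$ it converges to $\mathfrak c(f)\ln2$, by Lemmas~\ref{local} and~\ref{mellin}. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
For (i), let $\Lambda\subset B_R$ and $L_n\to\infty$. Apply Lemma~\ref{logs} with $\Omega_n=\Lambda_{L_n}$, $r_n=0$ and $R_n=RL_n$.

For \eqref{offcentre}, let $\eps_n\searrow0$ and $\Lambda^n:=B_1+(1-\eps_n)\mathbf n$. By Theorem~\ref{main}(ii) we can choose $L_n\ge1/\eps_n$ with $|\delta S_\alpha(L_n\Lambda^n)-\mathfrak s_\alpha(\Lambda^n)|\le1$. Apply Lemma~\ref{logs} with $\Omega_n=L_n\Lambda^n$, $r_n=\eps_nL_n$ and $R_n=2L_n$.

It remains to prove \eqref{half}. For a half-space, $e_-=1-e_+$. Let $\sS_\pm:=e_\pm\sS e_\pm$, acting on the range of $e_\pm$, and let $\mathsf R:=e_-\sS e_+$. Then
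\[
Y_0^2=1,\qquad Y^2=\sS_+^*\sS_+\oplus\sS_-^*\sS_- .
\]
Unitarity gives $\sS_+^*\sS_+=1-\mathsf R^*\mathsf R$ and $\sS_-\sS_-^*=1-\mathsf R\mathsf R^*$. The operator $\sS_-$ is a compact perturbation of the identity and has index zero. Hence $\sS_-^*\sS_-$ and $\sS_-\sS_-^*$ are unitarily equivalent. The eigenvalues of $Y^2$ other than $1$ are therefore the numbers $1-\mathsf r_j$ with $\mathsf r_j>0$, each counted twice. Insert this into \eqref{cf}. Since $f_\alpha$ is strictly increasing on $[0,\frac12]$, all terms are negative, and \eqref{half} follows by monotone convergence.
\end{proof}

\section{Proof of Theorem~\ref{slow}}

In this section $m=d+2$, and constants may depend on $\eps>0$. Let $0<\rho\le d$ and $R\ge2$. By Lemma~\ref{weights}(ii), $M-M_0\in\cI_{(d+\eps)/\rho}$. Cutting its singular-value decomposition at height $R^{-\rho}$ gives
\begin{equation}\label{split}
M-M_0=Y_1+Y_2,\qquad\|Y_1\|_1\le CR^{d-\rho+\eps},\qquad\|Y_2\|\le R^{-\rho}.
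\end{equation}
For $\Omega\subset B_R$ put $T:=1_\Omega P1_\Omega$ and $T_0:=1_\Omega P_01_\Omega$. Let $\xi(\lambda)$ be the number of eigenvalues of $T$ above $\lambda$ minus that of $T_0$. Lidskii's inequality and Lemma~\ref{weights}(i) give
\begin{equation}\label{xi}
\int_0^1|\xi(\lambda)|\dd\lambda\le\|T-T_0\|_1,\qquad|\xi(\lambda)|\le CR^d\lambda^{-1/2}.
\end{equation}
Moreover, $\int_0^1\xi=\tr(T-T_0)$, and for $0<\vartheta\le1$
\begin{equation}\label{krein}
\tr\{h_1(\vartheta T)-h_1(\vartheta T_0)\}=\vartheta\int_0^1\xi(\lambda)\ln\frac{\vartheta^{-1}-\lambda}{\lambda}\dd\lambda .
\end{equation}

\subsection{Proof of the upper bound}

Lemma~\ref{weights}(i) gives $\|1_{B_R}M\|_1+\|1_{B_R}M_0\|_1\le CR^d$. With \eqref{split} we obtain $\|1_{B_R}D_*1_{B_R}\|_1\le CR^{d-\rho+\eps}$. By \eqref{Gbound},
\begin{align*}
\sum_j\|1_{B_R}D_j1_{B_R}\|_1
&\le C\sum_j\int_{\gamma_j}\|1_{B_R}X(z)\|_2^2\,|\mathrm dz|\\
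&\le C\int_{B_R}\int_{\R^d}\jb y^{-\rho}\jb{x-y}^{-d}\dd y\dd x\le CR^{d-\rho+\eps}.
\end{align*}
Hence $\|T-T_0\|_1\le CR^{d-\rho+\eps}$ by Lemma~\ref{rep}.

Now take $\vartheta=1$ in \eqref{krein}. By the second bound in \eqref{xi}, the points within distance $R^{-4d}$ of $0$ or $1$ contribute $O(1)$. Elsewhere the logarithm is $O(\ln R)$, and we use the first bound in \eqref{xi}. As $\eps$ is arbitrary, Theorem~\ref{slow}(i) follows. \qed

\subsection{Proof of the lower bound}

Let $V=\jb x^{-\rho}$ with $0<\rho<d$. This potential tends to zero and is radially decreasing, so $H$ has no positive eigenvalues \cite[Thm.~XIII.58]{RS}. The idea is that a bound on $\delta S_1$ for all sets forces a bound on the change of the particle number, which is of order $L^{d-\rho}$.

Suppose that the assertion fails for all $E$ in some interval $[E_1,E_2]\subset{}]0,\infty[$. We indicate the dependence on $E$ by a subscript.

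\smallskip\noindent\emph{Step 1: thinning.}
Fix $L$, and consider functions $a$ with $0\le a\le1_{B_{2L}}$, equipped with weak-$*$ convergence in $L^\infty$. We claim that $\tr h_1(P_EaP_E)$ is sequentially continuous in $(E,a)$. Indeed, $Y:=1_{B_{2L}}P_{E_2}$ is trace class and $P_E$ is strongly continuous. So $P_EaP_E=P_EY^*aYP_E$ is continuous in norm. Its eigenvalues are dominated by those of $Y^*Y$, and $h_1(\lambda)\le C\sqrt\lambda$. Dominated convergence proves the claim. The same holds for $H_0$. For $a=1_\Omega$ this trace equals the entropy of $\Omega$.

Let $\mathcal M$ be the complete metric space of Borel subsets of $A(1,2)$ modulo null sets, with distance $|\Lambda\triangle\Lambda'|$. The sets
\[
\{(E,\Lambda):|\delta S_1(\Lambda_L)|\le NL^\mu\text{ for all }L\ge2\},\qquad N\in\N,
\]
are closed. By our supposition and the bound $|\delta S_1(\Lambda_L)|\le CL^d$, they cover $[E_1,E_2]\times\mathcal M$. By Baire's theorem one of them contains a non-empty open set $I\times\mathcal O$. Fix $\Lambda\in\mathcal O$ with $|\Lambda|>0$, and a non-zero $\varphi\in C_c^\infty(I)$ with $\varphi\ge0$. From now on $\Omega=\Lambda_L$ with $L$ large, and
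\[
\Xi_L(\lambda):=\int\varphi(E)\,\xi_E(\lambda)\dd E .
\]
As $j\to\infty$, the indicator functions of $\Lambda\cap\{x:jx_1\bmod1<\vartheta\}$ converge weak-$*$ to $\vartheta1_\Lambda$. If $\vartheta$ is close to $1$, these sets eventually lie in $\mathcal O$. By continuity, the left-hand side of \eqref{krein} is then at most $NL^\mu$ in modulus for $E\in I$. Hence there is $\delta\in{}]0,1[$ such that
\begin{equation}\label{thin}
\Big|\int_0^1\Xi_L(\lambda)\ln\frac{u-\lambda}\lambda\dd\lambda\Big|\le CL^\mu
\qquad\text{for }1\le u\le1+4\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: for every $\eps>0$,}
\begin{equation}\label{apriori}
\int_0^1|\Xi_L(\lambda)|\dd\lambda\le CL^{d-\rho+\eps}\ln L .
\end{equation}
Let $\mathcal T:=T_{E_2}+T_{0,E_2}$. By Lemma~\ref{weights}(i), $\tr\mathcal T^p\le C_pL^d$ for every $p\in{}]0,1]$. Let $F$ be the spectral projection of $\mathcal T$ onto $]L^{-4d},\infty[$. Then $F\le1_\Omega$, and choosing $p$ small gives $\rank F\le CL^{d+\eps}$. For $E\le E_2$ we have $T_E\le\mathcal T$, so
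\[
\|(1-F)T_E\|_1\le\tr\big[(1-F)T_E(1-F)\big]^{1/2}\le L^{-d}\tr\mathcal T^{1/4}\le C .
\]
The same holds for $T_{0,E}$. Also $P_E=1_{>s}(M)$ with $s=(E+b)^{-m}\in{}]0,1[$. By \eqref{xi}, it remains to bound
\begin{equation}\label{sint}
\int_0^1\big\|F[1_{>s}(M)-1_{>s}(M_0)]F\big\|_1\dd s .
\end{equation}
The function
\[
\Theta(x):=\frac12+\frac1{2\pi}\int_{L^{-d}<|\eta|<L^d}\frac{\dd\eta}{x-\ii\eta}
\]
satisfies $|\Theta(x)-1_{>0}(x)|\le C\min\{1,L^{-d}/|x|\}$ for $|x|\le1$. By the spectral theorem, replacing $1_{>s}$ by $\Theta(\,\cdot-s)$ in \eqref{sint} costs at most $CL^{-d}\ln L\cdot\rank F\le CL^\eps\ln L$.

For Hilbert--Schmidt $X$ we have $\int_\R\|(M-s-\ii\eta)^{-1}X\|_2^2\dd s=\pi\|X\|_2^2/|\eta|$, and likewise for $M_0$. Use \eqref{split} with $R=L$, and factor $Y_1$ into two Hilbert--Schmidt operators. The Cauchy--Schwarz inequality gives
\[
\int_\R\big\|F(M-s-\ii\eta)^{-1}(Y_1+Y_2)(M_0-s-\ii\eta)^{-1}F\big\|_1\dd s
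\le\frac\pi{|\eta|}\big(\|Y_1\|_1+\|Y_2\|\rank F\big).
\]
The resolvent identity and integration over $\eta$ now prove \eqref{apriori}.

\smallskip\noindent\emph{Step 3: for large $L$,}
\begin{equation}\label{number}
\int_0^1\Xi_L(\lambda)\dd\lambda\le-cL^{d-\rho}.
\end{equation}
Choose $\Phi\in C_c^\infty(\R)$ with $\Phi(\lambda)=\int_\lambda^\infty\varphi$ for $\lambda\ge0$. The left-hand side of \eqref{number} equals $\tr1_\Omega[\Phi(H)-\Phi(H_0)]$. If $\Gamma_n$ meets $\Omega$, then $|n|$ is comparable to $L$, and
\[
|V(x)-V(n)|\le CL^{-\rho-1}\jb{x-n}^{\rho+1}\qquad\text{for all }x\in\R^d.
\]
The Helffer--Sj\"ostrand formula, the resolvent identity and \eqref{CT} for $H_0$ show that
\[
\big\|[\Phi(H)-\Phi(H_0+V(n))]1_{\Gamma_n}\big\|\le CL^{-\rho-1}.
\]
By Lemma~\ref{weights}(i), this operator is bounded in every $\cI_p$, uniformly in $n$. The inequality $\|X\|_1\le\|X\|^{1-p}\|X\|_p^p$ with small $p$ shows that its trace norm is $O(L^{-\rho-1/2})$. On the other hand,
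\begin{align*}
\tr1_{\Omega\cap\Gamma_n}[\Phi(H_0+V(n))-\Phi(H_0)]
&=\frac{|\Omega\cap\Gamma_n|}{(2\pi)^d}\int_{\R^d}\big[\Phi(|y|^2+V(n))-\Phi(|y|^2)\big]\dd y\\
&\le-c\,|\Omega\cap\Gamma_n|\,L^{-\rho}.
\end{align*}
Summing over the $O(L^d)$ cubes proves \eqref{number}.

\smallskip\noindent\emph{Step 4: analytic continuation.}
The function
\[
\Psi_L(u):=u\int_0^1\Xi_L(\lambda)\ln\Big(1+\frac\delta{u-\lambda}\Big)\dd\lambda
\]
is analytic on $\{|u|>1\}\cup\{\infty\}$, with $\Psi_L(\infty)=\delta\int_0^1\Xi_L$. On $\{|u|\ge1+\delta\}$ it is $O(L^{d-\rho+\eps}\ln L)$ by \eqref{apriori}. On the segment $[1+2\delta,1+3\delta]$ it is $O(L^\mu)$, by \eqref{thin} at $u$ and $u+\delta$.

Remove this segment from $\{|u|>1+\delta\}\cup\{\infty\}$, and let $\sigma\in{}]0,1[$ be its harmonic measure at $\infty$. The number $\sigma$ depends only on $\delta$. The two-constants theorem and \eqref{number} give
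\[
cL^{d-\rho}\le|\Psi_L(\infty)|\le CL^{\mu\sigma}\big(L^{d-\rho+\eps}\ln L\big)^{1-\sigma}.
\]
Since $\mu<d-\rho$, this is false for small $\eps$ and large $L$. The contradiction proves Theorem~\ref{slow}(ii). \qed

\appendix
\section{Auxiliary results}

We use the standard weighted resolvent bound
\begin{equation}\label{CT}
\big\|(1-\Delta)\jb x^a(H-z)^{-1}\jb x^{-a}\big\|\le C\operatorname{dist}(z,\sigma(H))^{-N}.
\end{equation}
It holds for $a\in\R$ and $z$ in a bounded set, with $N=N(a)$ and with $C$ depending on $V$ only through $\|V\|_\infty$. It follows by repeatedly commuting the weight through the resolvent, since $[H,\jb x^a]$ is of first order with coefficients $O(\jb x^{a-1})$.

\begin{lemma}\label{weights}
Let $p>0$ and $m\ge(d+2)/\min\{1,p\}$.
\begin{enumerate}
\item[(i)] The quantities $\|1_{\Gamma_n}M\|_p$ and $\|1_{\Gamma_n}P\|_p$ are bounded uniformly in $n$. In particular, $\|1_{B_R}P\|_p^p\le CR^d$ for $p\le1$ and $R\ge1$. The same holds for $M_0$ and $P_0$.
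\item[(ii)] If $\rho p>d$, then $M-M_0\in\cI_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\ge d+2$ and $s>d/q$ we have $\jb x^{-s}(1-\Delta)^{-1}\in\cI_q$ by \cite[Thm.~4.1]{Si}. By \eqref{CT}, $\jb x^{a-s}(H+b)^{-1}\jb x^{-a}\in\cI_q$ for all $a$. Multiplying $j$ such factors gives
\begin{equation}\label{powers}
\jb x^{-js}(H+b)^{-j}\in\cI_{q/j},
\end{equation}
and likewise for $H_0$. The bound is uniform over translates of $V$. For (i), take $j=m$ and $q=mp$, and note that $(H+b)^mP$ is bounded. For (ii), write
\[
M-M_0=-\sum_{j=1}^m(H+b)^{-j}V(H_0+b)^{-(m+1-j)}.
\]
Apply \eqref{powers} to both outer factors, with $q=(m+1)p$ and $s=\rho/(m+1)$, and use H\"older's inequality.
\end{proof}

The next lemma is an elementary case of the estimates of Birman and Solomyak \cite{BS}.

\begin{lemma}\label{smooth}
Let $\mathcal H$ be a Hilbert space and $\Phi\in C^N([0,1]^n;\mathcal H)$. Define $X\colon L^2([0,1]^n)\to\mathcal H$ by $Xu:=\int\Phi(y)u(y)\dd y$. If $Nq>n$, then $\|X\|_q\le C_{n,N,q}\|\Phi\|_{C^N}$.
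\end{lemma}

\begin{proof}
Divide the cube into $j^n$ equal cubes. On each of them replace $\Phi$ by a Taylor polynomial of degree $N-1$. The resulting operator has rank at most $Cj^n$ and differs from $X$ by at most $Cj^{-N}\|\Phi\|_{C^N}$ in norm. So the $l$-th singular value of $X$ is at most $Cl^{-N/n}\|\Phi\|_{C^N}$.
\end{proof}

Part (i) of the last lemma is a special case of an estimate of Sobolev \cite{So}. We include a short proof.

\begin{lemma}\label{functions}
Let $0<p<\beta<\min\{1,2\alpha\}$.
\begin{enumerate}
\item[(i)] If $Q,Q'$ are self-adjoint with norms at most $\frac12$ and $Q-Q'\in\cI_p$, then
\[
\|f(Q)-f(Q')\|_1\le C_{p,\beta}\|f\|_{\mathcal F}\|Q-Q'\|_p^p\qquad\text{for all }f\in\mathcal F.
\]
\item[(ii)] The function $f_\alpha$ lies in the closure in $\mathcal F$ of the span of $\{x^{2a}:a\in\N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z=x+\ii y$ with $y\ne0$. Suppose that two bounded self-adjoint operators differ by an operator of rank one and norm $s$. Then the difference of their resolvents has rank at most one. Its trace norm is therefore at most
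\[
\min\{2/|y|,\,s/y^2\}\le2s^p|y|^{-1-p}.
\]
Adding the rank-one terms of the spectral decomposition of $Q-Q'$ one at a time, we obtain
\begin{equation}\label{resdiff}
\|(Q-z)^{-1}-(Q'-z)^{-1}\|_1\le2|y|^{-1-p}\|Q-Q'\|_p^p .
\end{equation}
Extend $f$ to a function supported in $[-1,1]$ which is $C^2$ away from $0$ and obeys the same bounds up to a constant factor. Take $\zeta\in C_c^\infty(]-1,1[)$ equal to $1$ near $0$, and put $\tilde f(z):=[f(x)+\ii yf'(x)]\,\zeta(y/x)$. Then $\tilde f$ is continuous, is $C^1$ away from $0$, and satisfies
\[
|\bar\partial\tilde f(z)|\le C\|f\|_{\mathcal F}\,|x|^{\beta-2}|y|\,1_{|y|\le|x|\le1}.
\]
The Cauchy--Pompeiu formula gives $f(Q)=\pi^{-1}\iint\bar\partial\tilde f(z)(Q-z)^{-1}\dd x\dd y$, with convergence in norm. Now use \eqref{resdiff}. The function $|x|^{\beta-2}|y|^{-p}$ is integrable over $|y|\le|x|\le1$, because $p<\beta<1$.

(ii) The function $h_\alpha$ is analytic on $]0,1[$ and even about $\frac12$. For $x^2=\lambda(1-\lambda)$ we have $(\lambda-\frac12)^2=\frac14-x^2$. Hence $f_\alpha$ is smooth on $]0,\frac12]$.

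Fix $\beta'$ with $\beta<\beta'<\min\{1,2\alpha\}$. Near $0$ we have $h_\alpha^{(l)}(\lambda)=O(\lambda^{\beta'/2-l})$, and $\lambda=x^2+O(x^4)$ is analytic in $x$. So $f_\alpha^{(l)}(x)=O(|x|^{\beta'-l})$ for $l\le2$. Cutting $f_\alpha$ off smoothly and evenly at $|x|\sim\eps$ thus changes it by $O(\eps^{\beta'-\beta})$ in $\mathcal F$. The result is an even $C^2$-function which vanishes near $0$. Approximate its second derivative uniformly by even polynomials and integrate twice from $0$. This suffices, because $\|f\|_{\mathcal F}\le\|f''\|_\infty$ for every even $f\in C^2$ with $f(0)=0$.
\end{proof}

\end{document}
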